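\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{\textbf{Sharp tails and optimal asymptotic rates\\ for the anisotropic $p$-Laplacian evolution}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct self-similar fundamental solutions of the anisotropic $p$-Laplacian evolution equation in the whole range of exponents allowed by scaling, with any mixture of fast, linear and slow directions. We prove matching upper and lower bounds for every fundamental solution. When all directions are fast, the profile agrees at infinity, up to a power-like relative error, with a unique very singular profile. In that case we also characterize the data whose solutions converge to the fundamental solution uniformly in relative error. The convergence then has a power rate. We identify the optimal exponent as a spectral gap, and compute it for the orthotropic equation.
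\end{abstract}

\section{Introduction}

We study the shape of the fundamental solutions of
\begin{equation}\label{APL}
u_t=\sum_{i=1}^N\partial_i\big(|\partial_iu|^{p_i-2}\partial_iu\big)\quad\text{in }\R^N\times(0,\infty),
\end{equation}
and the accuracy with which they describe other solutions for large times. Here $N\ge2$ and $p_i>1$. The direction $x_i$ is called fast, linear or slow according as $p_i<2$, $p_i=2$ or $p_i>2$.

\medskip
\noindent{\bf The setting.} All solutions are nonnegative and have finite mass. Let $\bar p$ be the harmonic mean of the $p_i$. We always assume the last two of the conditions
\[
\text{(H1)}\ \ \max_ip_i<2,\qquad
\text{(H2)}\ \ \sum_i\frac1{p_i}<\frac{N+1}2,\qquad
\text{(H3)}\ \ \max_ip_i<\frac{N+1}N\,\bar p .
\]
Note that (H1) and (H2) imply (H3). Put
\begin{equation}\label{exps}
\beta_i=\frac{2-p_i}{p_i},\qquad \mu=1-\sum_i\beta_i,\qquad
\alpha=\frac1\mu\sum_i\frac1{p_i},\qquad a_i=\frac1{p_i}+\alpha\beta_i ,
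\end{equation}
so that $\sum_ia_i=\alpha$. We write $t^ay=(t^{a_i}y_i)_i$ and $k^\beta y=(k^{\beta_i}y_i)_i$. Under (H1) we also use
\[
\rho(y)=\max_i|y_i|^{p_i/(2-p_i)} .
\]

Under (H1) and (H2), Feo, V\'azquez and Volzone \cite[Theorem 8.1]{FVV} constructed for each mass $M$ a fundamental solution $B_M=t^{-\alpha}F_M(t^{-a}x)$. Its profile is $O(1/\rho)$ at infinity and is SSNI, that is, even in each $y_i$ and nonincreasing in each $|y_i|$. Their lower bound decays slightly faster than $1/\rho$. They proved uniqueness and large-time convergence, without a rate, when all the $p_i$ are equal. We improve their theorem in three ways.

\smallskip
\noindent$\bullet$ \emph{Whole range and matching bounds} (Theorem \ref{thm.main}). Condition (H1) can be dropped. Every fundamental solution of unit mass, self-similar or not, satisfies $c\,\Phi(Cy)\le t^\alpha u(t^ay,t)\le C\,\Phi(cy)$, where
\begin{equation}\label{Phi}
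\Phi(y)=\min_i\Phi_i(y_i),\qquad
\Phi_i(s)=\begin{cases}(1+|s|)^{-p_i/(2-p_i)}&\text{if }p_i<2,\\ e^{-s^2}&\text{if }p_i=2,\\ \one_{[-1,1]}(s)&\text{if }p_i>2.\end{cases}
\end{equation}

\noindent$\bullet$ \emph{Exact tail} (Theorem \ref{thm.tail}). Under (H1) there are a very singular profile $F_\infty\asymp1/\rho$ and an exponent $\kappa>0$ such that
\[
0\le 1-F_M/F_\infty\le C\,(M^{1/\mu}\rho)^{-\kappa}.
\]

\noindent$\bullet$ \emph{Optimal convergence in relative error} (Theorems \ref{thm.ghp}, \ref{thm.rate} and \ref{thm.ortho}). Under (H1), $u(t)/B_M(t)\to1$ uniformly if and only if $\int_{\{\rho>r\}}u_0=O(r^{-\mu})$. In that case
\[
\|u(t)/B_M(t)-1\|_\infty=O(t^{-\gamma})\quad\text{for every }\gamma<\lambda_*,
\]
where $\lambda_*\in(0,\min\{1,a_1,\dots,a_N\}]$ is the spectral gap of the linearized equation. No exponent $\gamma>\lambda_*$ is admissible. If all $p_i=p$, then $\lambda_*=\min\{1,1/(N(p-2)+p)\}$.

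\smallskip
The main difficulty under (H1) is that the difference of two solutions obeys a linear equation with unbounded coefficients. These may be as large as $|\partial_iF_M|^{p_i-2}$, which need not be locally integrable, so ordinary cutoff functions may have infinite energy. We use instead cutoffs that are functions of the profile itself. Their energy density is controlled by $\sum_i|\partial_iF_M|^{p_i}$, which is bounded.

\medskip
\noindent{\bf Outline of the paper.} Sections \ref{sec.ss} and \ref{sec.basic} collect the scalings and the basic theory. Sections \ref{sec.upper} and \ref{sec.lower} treat the whole range of exponents. From Section \ref{sec.uniq} on we assume (H1). That section proves uniqueness and plain convergence, which are needed afterwards. Section \ref{sec.tail} deals with the tail, Section \ref{sec.ghp} with the relative error, and Sections \ref{sec.rate} and \ref{sec.ortho} with the rate. The last section lists what we leave open.

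\medskip
\noindent{\bf Related work.} When all directions are slow, compactly supported self-similar solutions that are positive near the origin were constructed in \cite{CV,CMV}. Positivity is spread in \cite{CMV} by iterated comparison with translates, as it is in Section \ref{sec.lower}.

For the anisotropic porous medium equation $u_t=\sum_i(u^{m_i})_{x_ix_i}$, the fast and mixed regimes are studied in \cite{FVV2,FVV3}, where uniqueness comes from a mass-difference argument that we adapt in Section \ref{sec.uniq}. For the same equation V\'azquez \cite{V} obtained the very singular solution, the universal tail and, under a pointwise tail condition, convergence in relative error. We take from \cite{V} the construction of the very singular solution and the computation of its time derivative. That equation is uniformly parabolic where the solution is bounded above and below, which is not true of \eqref{APL}.

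For the isotropic $p$-Laplacian, the integral tail condition is due to Bonforte, Simonov and Stan \cite{BSS}, and rates were obtained in \cite{ABC}. The spectral approach to rates for the fast diffusion equation is developed in \cite{DM,DKM}. Other borrowed tools are credited where they are used.

\section{Scalings and self-similar variables}\label{sec.ss}

We write $J_i(s)=|s|^{p_i-2}s$ and $Q=[-1,1]^N$. The positive constants $c,C$ may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

Equation \eqref{APL} is invariant under translations, coordinate reflections and the maps
\begin{equation}\label{scal}
u\mapsto \ell\,u\big((\ell^{\beta_i}s^{-1/p_i}x_i)_i,\ t/s\big),\qquad \ell,s>0 .
\end{equation}
For $s=1$ we get $\cT_ku=k\,u(k^\beta x,t)$, which multiplies the mass by $k^\mu$. For $\ell=s^{-\alpha}$ the mass is preserved. The functions invariant under this second group are the \emph{self-similar} ones, $t^{-\alpha}F(t^{-a}x)$. If $0\le F\in L^1$ and $F\ne0$, such a function tends to a Dirac mass as $t\to0$ if and only if all $a_i>0$. Since $\mu=N+1-2N/\bar p$ and $a_i/\alpha=(N+1)\bar p/(Np_i)-1$, this is equivalent to (H2) and (H3). In this sense these two conditions cannot be relaxed.

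The rescaled solution $v(y,\tau)=t^\alpha u(t^ay,t)$, $\tau=\log t$, solves
\begin{equation}\label{FP}
v_\tau=\cN(v):=\sum_i\partial_iJ_i(\partial_iv)+\dv(bv),\qquad b(y)=(a_iy_i)_i,\quad \dv b=\alpha .
\end{equation}

\section{Basic theory}\label{sec.basic}

We recall the following from \cite[Sections 3, 4 and 6]{FVV} and \cite{Br}. Let $\cW=\{f\in L^2:\partial_if\in L^{p_i}\ \forall i\}$, a space in which $C_c^\infty$ is dense. Equation \eqref{APL} generates a semigroup $S_t$ in $L^2$. For $u(t)=S_tu_0$, the functions $u$ and $u_t$ are locally bounded in $t>0$ with values in $\cW$ and $L^2$ respectively, and the equation may be tested with any element of $\cW$. The semigroup preserves order, contracts every $L^q$ norm and extends to $L^1$. Under (H2) and (H3),
\begin{equation}\label{smooth}
\|u(t)\|_\infty\le Ct^{-\alpha}\|u_0\|_1^{1/\mu}.
\end{equation}
A \emph{solution} is a nonnegative orbit of $S_t$ in $L^1$. A \emph{fundamental solution} of mass $M$ is a curve $u(t)\ge0$ in $L^1$ such that $u(t+s)=S_tu(s)$ for $s,t>0$, and $u(t)\to M\delta_0$ against bounded continuous functions as $t\to0$. We denote by $\cR_\tau$ the semigroup of \eqref{FP}.

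Testing with the positive part of a difference gives comparison in half-spaces and outside boxes, for solutions that are ordered on the parabolic boundary. In particular, Aleksandrov's principle holds: if $\sigma$ is the reflection in $\{x_i=h\}$ and $u_0\circ\sigma\le u_0$ on one side of that hyperplane, then the same is true of $u(t)$.

\begin{lemma}\label{lem.mass}
Solutions conserve mass.
\end{lemma}
\begin{proof}
We may assume that $u_0$ is bounded. Let $0<\theta<1$. Testing with $(u+\ve)^\theta-\ve^\theta$ and letting $\ve\to0$ gives $\iint_{\{u>0\}} u^{\theta-1}|\partial_iu|^{p_i}<\infty$. Let $\zeta_R=\zeta(R^{-a}x)$, where $\zeta\in C_c^\infty$ equals $1$ on $Q$, and let $m_i=(1-\theta)(p_i-1)$. By H\"older's inequality,
\[
\Big(\int_0^T\!\!\int|\partial_iu|^{p_i-1}|\partial_i\zeta_R|\Big)^{p_i}\le C\int_0^T\!\!\int u^{m_i}|\partial_i\zeta_R|^{p_i}\le CR^{-a_ip_i+\alpha(1-m_i)_+}.
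\]
The last exponent is either $-a_ip_i$ or $-1+\alpha\theta(p_i-1)$, so it is negative for small $\theta$. Now test the equation with $\zeta_R$ and let $R\to\infty$.
\end{proof}

The next lemma uses Kruzhkov's doubling of a space variable, cf.\ \cite{AC}.

\begin{lemma}\label{lem.lip}
If $u_0\le L$, then $|\partial_ju(t)|\le C(L^2/t)^{1/p_j}$ for every $j$.
\end{lemma}
\begin{proof}
By \eqref{scal} we may take $L=t=1$. Define $g$ on $[0,r_0]$ by $g(0)=0$ and $J_j(g'(r))=(r_0-r)/2$, with $r_0$ so large that $g(r_0)\ge1$. Let $u^s$ denote $u$ evaluated at $x_j=s$. In the strip $0<s-s'<r_0$ of $\R^{N+1}$, the function $W=u^s-u^{s'}-g(s-s')-(1-t)-\ve$ satisfies
\[
W_t=\sum_{i\ne j}\partial_i\big[J_i(\partial_iu^s)-J_i(\partial_iu^{s'})\big]+\partial_s\big[J_j(\partial_su^s)-J_j(g')\big]+\partial_{s'}\big[J_j(g')-J_j(\partial_{s'}u^{s'})\big].
\]
Each bracket has the sign of the corresponding derivative of $W$. Moreover $W_+$ vanishes at $t=0$, on the boundary of the strip, and outside a set of finite measure. Testing with $W_+$ gives $W\le0$. Hence $u^s-u^{s'}\le g'(0)(s-s')$ at $t=1$. Reflection gives the opposite bound.
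\end{proof}

By \eqref{smooth} and Lemma \ref{lem.lip}, the rescaled functions $v(\tau)$ of a solution are bounded and Lipschitz, with constants depending only on the mass.

\section{Upper barriers and existence in the whole range}\label{sec.upper}

\begin{theorem}\label{thm.main}
Assume {\rm(H2)} and {\rm(H3)}. For every $M>0$ there is a self-similar fundamental solution of mass $M$. Every fundamental solution $u$ of mass $M$ is SSNI and satisfies
\begin{equation}\label{two}
c\,k\,\Phi(Ck^\beta y)\le t^\alpha u(t^ay,t)\le C\,k\,\Phi(ck^\beta y),\qquad k=M^{1/\mu},
\end{equation}
for all $y\in\R^N$ and $t>0$. Here $\Phi$ is given by \eqref{Phi}, and $c,C$ depend only on $N$ and the $p_i$.
\end{theorem}

The lower bound is proved in the next section. We begin with one-dimensional barriers.

\begin{lemma}\label{lem.upper}
If $u_0$ has mass at most $M$ and vanishes for $x_i>r$, then
\[
u(x,t)\le Ct^{-\alpha}\,\Phi_i\big(c\,(x_i-r)_+t^{-a_i}\big),
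\]
with $c,C$ depending on $M$. If $p_i<2$ and $C_i^{2-p_i}=2(p_i-1)\beta_i^{1-p_i}$, then for any mass
\begin{equation}\label{1d}
u(x,t)\le C_i\big(t/(x_i-r)^{p_i}\big)^{1/(2-p_i)}\quad\text{for }x_i>r .
\end{equation}
\end{lemma}
\begin{proof}
We may assume that $u_0$ is bounded. By \eqref{smooth}, $u\le Lt^{-\alpha}$. We choose $R>0$ and $g$ with $g(R)=L$ and $(J_i(g'))'+a_isg'+\alpha g\le0$ for $s>R$, as follows.

If $p_i<2$, the function $g=C_is^{-1/\beta_i}$ gives equality. If $p_i=2$, then $a_i=1/2$, and $g=Le^{(R^2-s^2)/8}$ works when $R^2\ge16\alpha$. If $p_i>2$, take $g=L(R+1-s)_+^m$ with $m=(p_i-1)/(p_i-2)$. The expression is then at most $(C-a_iRLm)(R+1-s)_+^{m-1}$, so a large $R$ works.

Extend $g$ by $L$ for $s<R$ and put $\bar u=t^{-\alpha}g((x_i-r)t^{-a_i})$. Then $u\le\bar u$ for $x_i\le r+Rt^{a_i}$, and $\bar u$ is a supersolution elsewhere. The function $(u-\bar u-\ve)_+$ vanishes outside a set of finite measure and tends to $0$ in $L^2$ as $t\to0$. Testing with it gives $u\le\bar u$.
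\end{proof}

The function $\Phi$ is integrable. Indeed, $|\{\Phi>\ell\}|\le C\ell^{-\beta_*}(\log(e/\ell))^{N/2}$ for $0<\ell<1$, with $\beta_*=\sum_{p_i<2}\beta_i$. We have $\beta_*<1$ because $\alpha\beta_i<a_i$, all $a_i>0$ and $\sum a_i=\alpha$.

\begin{proof}[Proof of Theorem \ref{thm.main}, except the lower bound]
(i) \emph{Existence.} Let $U(t)=S_t\one_Q$, with rescaled function $v$. By Lemma \ref{lem.upper},
\begin{equation}\label{Uup}
v(y,\tau)\le C\Phi(cy)\quad\text{for }\tau\ge0 .
\end{equation}
Hence $W_T=\sup_{\tau\ge T}v(\tau)$ decreases in $L^1$, as $T\to\infty$, to a function $W$ with $2^N\le\int W<\infty$. Order preservation gives $\cR_sW_T\ge W_{T+s}\ge W$, so $\cR_sW\ge W$. By Lemma \ref{lem.mass}, $\cR_sW=W$ for all $s>0$. Thus $t^{-\alpha}W(t^{-a}x)$ is a fundamental solution, and $\cT_k$ adjusts its mass.

(ii) \emph{Upper bound and symmetry.} Let $u$ be a fundamental solution. By scaling we take $M=1$. For fixed $r>0$, the $L^1$ contraction shows that $S_{t-s}(u(s)\one_{rQ})\to u(t)$ in $L^1$ as $s\to0$. These approximations obey Lemma \ref{lem.upper} in all $2N$ directions, and Aleksandrov's principle for the hyperplanes $x_i=\pm h$ with $h\ge r$. Let $s\to0$ and then $r\to0$.
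\end{proof}

\section{Expansion of positivity and the lower bound}\label{sec.lower}

We first note, as in \cite{FVV}, that for continuous $f\ge0$
\begin{equation}\label{locpos}
f\text{ is SSNI},\quad \textstyle\int f\ge1,\quad f\le C\Phi(c\,\cdot)\qquad\Longrightarrow\qquad f\ge c_1\text{ on }c_1Q ,
\end{equation}
with $c_1\in(0,1)$ depending only on the majorant. Indeed, for small $\delta$ the set $E=\{\delta\le|y_i|\le1/\delta\ \forall i\}$ carries mass at least $1/2$. So $f\ge1/(2|E|)$ at some point of $E$, and therefore on $\delta Q$.

\begin{lemma}\label{lem.lower}
If $u_0\ge c_0$ on $2c_0Q$, then $u(x,2)\ge c\,\Phi(Cx)$, with $c,C$ depending on $c_0$.
\end{lemma}
\begin{proof}
The solution $U(t)=S_t\one_Q$ is SSNI by Aleksandrov's principle. By \eqref{Uup} and \eqref{locpos},
\begin{equation}\label{Ulow}
U(x,t)\ge c_1t^{-\alpha}\quad\text{if }t\ge1\text{ and }|x_i|\le c_1t^{a_i}\text{ for all }i .
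\end{equation}
Fix $T\ge1$ with $c_1^{1+\beta_i}T^{1/p_i}\ge2$ for all $i$, and put $\theta=c_1T^{-\alpha}<1$. Then $c_1T^{a_i}\ge2\theta^{-\beta_i}$. Let $Q(\ell,s)=\{|x_i|\le\ell^{-\beta_i}s^{1/p_i}\ \forall i\}$. Comparison with a translate of the rescaling \eqref{scal} of $U$ gives
\begin{equation}\label{step}
u(t)\ge\ell\text{ on }z+Q(\ell,s)\quad\Longrightarrow\quad u(t+Ts)\ge\theta\ell\text{ on }z+2Q(\theta\ell,s).
\end{equation}

Take $s=1/(nT)$, with $n\ge n_0$ so large that $Q(c_0,s)\subset c_0Q$. We apply \eqref{step} $n$ times, starting from any centre in $c_0Q$. The factor $2$ allows us to move each linear coordinate of the centre by up to $\sqrt s$ at every step. Hence $u(1)\ge\ell_n:=c_0\theta^n$ on $z+Q(\ell_n,s)$, whenever $|z_i|\le\sqrt{n/T}$ in the linear directions and $|z_i|\le c_0$ in the others.

We compare once more, now using \eqref{Ulow} at time $1/s$. This gives $u(2)\ge h_n:=c_1\ell_ns^\alpha$ on the box with centre $z$ and half-sides $c_1(\ell_ns^\alpha)^{-\beta_i}$. Varying $z$, we find that $u(2)\ge h_n$ on the centred box $K_n$ with half-sides
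\[
c\,h_n^{-\beta_i}\ \ (p_i<2),\qquad c\sqrt n\ \ (p_i=2),\qquad c_0\ \ (p_i>2).
\]
Here $h_n\to0$, $h_{n+1}\asymp h_n$ and $\log(1/h_n)\le Cn$. Given $x$ with $\Phi(C'x)>0$, let $n\ge n_0$ be the first index with $h_n\le\Phi(C'x)$. Then $h_n\ge c\,\Phi(C'x)$. If the constant $C'$ is large enough, we also have $x\in K_n$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm.main}]
Let $u$ be a fundamental solution of unit mass. Then \eqref{locpos} applies to $u(1)$, and Lemma \ref{lem.lower} gives the lower bound in \eqref{two} at $t=3$. The class of such solutions is invariant under the mass-preserving scaling, so the bound holds for all $t$.
\end{proof}

\section{Fast diffusion. Uniqueness and stability}\label{sec.uniq}

From now on (H1) holds. Fix a self-similar fundamental solution $B$ of unit mass, with profile $F$. Then $F$ is Lipschitz, $F\in\cW$ and $F\asymp(1+\rho)^{-1}$. Note that $|\{\rho<r\}|=2^Nr^{1-\mu}$. We shall use the coefficients
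\begin{equation}\label{sec}
A_i(\xi,\xi')=(p_i-1)\int_0^1|\xi'+s(\xi-\xi')|^{p_i-2}ds\ \asymp\ (|\xi|+|\xi'|)^{p_i-2},
\end{equation}
with values in $(0,\infty]$ and the convention $\infty\cdot0=0$. Thus $J_i(\xi)-J_i(\xi')=A_i(\xi,\xi')\,(\xi-\xi')$. We write $A$ for the diagonal matrix with entries $A_i$, and $|\xi|_A^2=\sum A_i\xi_i^2$. Put
\[
A^0_i=(p_i-1)|\partial_iF|^{p_i-2}\ge c,\qquad \cV=\Big\{w\in H^1(\R^N):\int|\nabla w|^2_{A^0}<\infty\Big\}.
\]
Then $\cV$ is a Hilbert space, and $\cV\subset\cW$ by H\"older's inequality.

If $v\le CF$ is an orbit of $\cR_\tau$, then $w=v-F$ solves
\begin{equation}\label{lin}
w_\tau=\dv(A\nabla w+bw),
\end{equation}
with $A_i=A_i(\partial_iv,\partial_iF)$. By Lemma \ref{lem.lip}, $c\le A_i\le CA_i^0$ for $\tau\ge\tau_0>0$. Since $|y_iF|^{p_i/(p_i-1)}\le CF^2$, the equation holds in $\cW'$. The next lemma replaces the strong maximum principle.

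\begin{lemma}\label{lem.sign}
Let $I$ be a compact interval and let $E$ be $\cW$ or $\cV$. Let $w\in L^2(I;E)$ solve \eqref{lin} in $L^2(I;E')$, with $|w|\le CF$, $c\le A_i\le CA_i^0$ and $\iint|\nabla w|_A^2<\infty$. If $\int w_+(\tau)$ is constant on $I$, then for a.e.\ $\tau$ either $w(\tau)>0$ a.e.\ or $w(\tau)\le0$ a.e.
\end{lemma}
\begin{proof}
The chain rule for the test functions below is justified by mollification in time. Let $\chi_\ve(s)=\min\{s_+/\ve,1\}$ and test with $\chi_\ve(w)$. After an integration by parts, the drift contributes $\frac\alpha{2\ve}\iint\min\{w_+,\ve\}^2$, which tends to $0$. Since $\int w_+$ is constant,
\[
I_\ve:=\frac1\ve\iint_{\{0<w<\ve\}}|\nabla w|_A^2\to0\quad\text{as }\ve\to0 .
\]
Now let $\eta=(F-\ell)_+$ with $\ell>0$. This function has compact support, and
\[
|\nabla\eta|_A^2\le C\sum_i|\partial_iF|^{p_i}\le C .
\]
Test with $\eta^2g(w)$, where $g=\chi_\ve-\chi_\delta$ and $\ve<\delta$. We have $0\le g\le\one_{(0,\delta)}$, and the functions $\int_0^sg$, $sg(s)$ and $\int_0^s\sigma g'(\sigma)\,d\sigma$ are bounded by $\delta$. So the time term is $O(\delta)$, and so is the drift term after an integration by parts. With $Y_\delta=\iint_{\{0<w<\delta\}}\eta^2|\nabla w|^2_A$ we obtain
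\[
Y_\delta/\delta\le CI_\ve+C\delta+CY_\delta^{1/2}.
\]
Letting $\ve\to0$ gives $Y_\delta\le C\delta^2$. Thus $\eta\nabla\chi_\delta(w)$ is bounded in $L^2$ as $\delta\to0$. Since $\ell$ is arbitrary, $\one_{\{w>0\}}\in L^2(I;H^1_{\rm loc}(\R^N))$. An indicator function in $H^1_{\rm loc}(\R^N)$ is constant.
\end{proof}

\begin{theorem}\label{thm.uniq}
Assume {\rm(H1)} and {\rm(H2)}. The fundamental solution $B_M$ of mass $M$ is unique, and it is nondecreasing in $M$. Every solution of mass $M$ satisfies
\[
\|u(t)-B_M(t)\|_1+t^\alpha\|u(t)-B_M(t)\|_\infty\to0\quad\text{as }t\to\infty .
\]
\end{theorem}
\begin{proof}
Let $M=1$, and let $u$ be either a fundamental solution or a solution with compactly supported datum. Consider $v(\tau)$, for $\tau\in\R$ in the first case and $\tau\ge0$ in the second. These functions are uniformly Lipschitz and bounded by $CF$, so they form a relatively compact subset of $L^1$. The distance $d(\tau)=\|v(\tau)-F\|_1$ is nonincreasing.

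Let $f$ be a limit point of $v(\tau)$, as $\tau\to-\infty$ in the first case and $\tau\to+\infty$ in the second. Then $w=\cR_\tau f-F$ has zero integral and constant norm $\|w\|_1=\lim d$. By Lemma \ref{lem.sign}, $\lim d=0$. In the first case this forces $v\equiv F$. In the second it gives $L^1$ convergence, which extends to all data by contraction. Uniform convergence follows from the Lipschitz bound. Finally, Lemma \ref{lem.sign} applied to $w=\cT_kF-F$ gives $\cT_kF\ge F$ for $k>1$.
\end{proof}

The derivatives of $\cT_kB(y,t)$ with respect to $k$ and $t$ at $k=t=1$ are
\begin{equation}\label{phipsi}
\phi=F-\sum_i\beta_i|y_i\partial_iF|,\qquad
\psi=-\dv(bF)=\sum_i\frac{|y_i\partial_iF|}{p_i}-\alpha\phi .
\end{equation}
By Theorem \ref{thm.uniq}, $0\le\phi\le F$. Since $1/p_i\ge\beta_i$, it follows that
\begin{equation}\label{psib}
|y_i\partial_iF|\le F/\beta_i,\qquad F-(1+\alpha)\phi\le\psi\le CF .
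\end{equation}
By scale invariance, $\log\cT_kB(y,t)$ is therefore Lipschitz in $(\log k,\log t)$, uniformly in $y$. Along the curve $(k,t)=(e^{(1+\alpha)\delta},e^\delta)$ its derivative in $\delta$ is at least $1$. So the solutions
\begin{equation}\label{Z}
Z_\delta(y,\tau)=(\cT_{e^{(1+\alpha)\delta}}B)\big(y,\,1+(e^\delta-1)e^{-\tau}\big)
\end{equation}
of \eqref{FP} serve as barriers. For $\delta>0$ and $\tau\ge0$,
\begin{equation}\label{stab}
\begin{aligned}
f\le e^\delta F\ &\Longrightarrow\ \cR_\tau f\le Z_\delta(\tau)\le e^{C\delta}F,\\
f\ge e^{-\delta}F\ &\Longrightarrow\ \cR_\tau f\ge Z_{-\delta}(\tau)\ge e^{-C\delta}F .
\end{aligned}
\end{equation}

\section{The very singular profile and the exact tail}\label{sec.tail}

\begin{theorem}\label{thm.tail}
Assume {\rm(H1)} and {\rm(H2)}. There are $C,\kappa>0$, depending only on $N$ and the $p_i$, such that the following hold.

{\rm(i)} $|\partial_iF_M|^{p_i}\le CF_M^2$ for all $i$ and $M$.

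{\rm(ii)} There is exactly one positive, locally Lipschitz function $F_\infty$ on $\R^N\setminus\{0\}$ such that $\cN(F_\infty)=0$ and $\cT_kF_\infty=F_\infty$ for all $k>0$.

{\rm(iii)} $0\le1-F_M/F_\infty\le C(M^{1/\mu}\rho)^{-\kappa}$ in $\R^N\setminus\{0\}$.

{\rm(iv)} $\psi\ge F/2$ a.e.\ outside a bounded set.
\end{theorem}

\subsection{Two local estimates}

The first lemma is Moser's iteration, with a weight.

\begin{lemma}\label{lem.moser}
Let $\Omega_r$, $1\le r\le2$, be increasing open subsets of $\Lambda Q$, and let $f\ge0$ be bounded on $\Omega_2$. Suppose that for all $q\ge1$ and $1\le r<R\le2$ there is $\eta$ with $\one_{\Omega_r}\le\eta\le\one_{\Omega_R}$, $\eta f^q\in H^1(\R^N)$ and
\[
\sum_i\int|y_i|^{2-p_i}|\partial_i(\eta f^q)|^2\le\frac{Kq^2}{(R-r)^2}\int_{\Omega_R}f^{2q}.
\]
Then $\sup_{\Omega_1}f\le C(K,\Lambda)\int_{\Omega_2}f$.
\end{lemma}
\begin{proof}
Let $g\in H^1$ be supported in $\Lambda Q$. Since $2-p_i<1$, we have $\sup_{y_i}g^2\le C\int|y_i|^{2-p_i}|\partial_ig|^2dy_i$. Gagliardo's product inequality then yields
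\[
\|g\|^2_{2N/(N-1)}\le C\sum_i\int|y_i|^{2-p_i}|\partial_ig|^2 .
\]
Iterating the hypothesis with $q=(N/(N-1))^n$ gives
\[
\sup_{\Omega_r}f\le C(R-r)^{-N}\|f\|_{L^2(\Omega_R)}\le\tfrac12\sup_{\Omega_R}f+C(R-r)^{-2N}\int_{\Omega_2}f .
\]
The first term on the right is absorbed by the usual iteration over radii \cite[Lemma 6.1]{G}.
\end{proof}

\begin{lemma}\label{lem.level}
Let $\Omega\subset\Lambda Q$ be open. Let $G_1\ge G_2$ have gradients bounded by $\Lambda$ in $\Omega$, and put $w=G_1-G_2$. Let $G$ be one of $G_1,G_2$, and suppose that $\{y\in\Omega:1/8\le G\le8\}$ is compact. Put $\Omega_r=\{y\in\Omega:2^{-r}<G<2^r\}$. Then, with constants depending on $\Lambda$:

{\rm(a)} if $\cN(G_1)=\cN(G_2)$ in $\Omega$, then $\sup_{\Omega_1}w\le C\int_{\Omega_2}w$;

{\rm(b)} if $\cN(G_2)-\cN(G_1)\ge\ve>0$ in $\Omega$, then $w\ge c\,\ve$ in $\Omega_1$.
\end{lemma}
\begin{proof}
We have $\cN(G_1)-\cN(G_2)=\dv(A\nabla w+bw)$, with $c\le A_i\le C|\partial_iG|^{p_i-2}$. For $1\le r<R\le3$, let $\eta$ be a piecewise linear function of $G$ with $\one_{\Omega_r}\le\eta\le\one_{\Omega_R}$ and slope at most $C/(R-r)$. Then $|\nabla\eta|_A^2\le C(R-r)^{-2}$.

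(a) Testing with $\eta^2w^{2q-1}$ and using Young's inequality gives
\[
\int\eta^2w^{2q-2}|\nabla w|_A^2\le C(R-r)^{-2}\int_{\Omega_R}w^{2q}.
\]
So Lemma \ref{lem.moser} applies to $f=w$.

(b) Put $W=w+\delta$ with $\delta>0$, and test with $\eta^2W^{-m-1}$, $m\ge0$. Since $0\le w\le W$, Young's inequality gives
\[
\frac{m+1}2\int\eta^2W^{-m-2}|\nabla w|_A^2+\ve\int\eta^2W^{-m-1}\le\frac{C(m+1)}{(R-r)^2}\int_{\Omega_R}W^{-m}.
\]
The choice $m=0$, $r=2$, $R=3$ shows that $\int_{\Omega_2}W^{-1}\le C/\ve$. The choice $m=2q$ shows that Lemma \ref{lem.moser} applies to $f=1/W$. Hence $W\ge c\,\ve$ in $\Omega_1$, and we let $\delta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.tail}}

(i) The argument is in the spirit of the Lipschitz estimates of Bousquet, Brasco and Leone \cite{BBL}. It is short here thanks to \eqref{psib}.

First, $\partial_jF\in H^1$. Indeed, $\partial_jF\in L^{p_j}\cap L^\infty\subset L^2$. The energy estimate for $w=B(x+he_j,t)-B(x,t)$, whose coefficients are bounded below, gives $\int_1^2\!\int|\nabla w|^2\le Ch^2$. Self-similarity then gives the claim.

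Let $G=\cT_kF$ with $k\ge1$, and let $\Omega_r=\{1/(2r)<|y|_\infty<2r\}$. On $\Omega_2$ the functions $G$, $y_i\partial_iG$ and $\Psi:=\sum\partial_iJ_i(\partial_iG)=\cT_k\psi$ are bounded independently of $k$. Take a smooth cutoff between $\Omega_r$ and $\Omega_R$ of the form
\[
\eta=\prod_i\chi(y_i)\,\Big(1-\prod_i\tilde\chi(y_i)\Big),\qquad |\nabla\eta|^2+|D^2\eta|\le C(R-r)^{-2}.
\]
Then $\partial_i\eta=0$ for $|y_i|\le1/4$, so $J_i(\partial_iG)$ is uniformly bounded on the support of $\partial_i\eta$.

Put $z=\partial_jG$, $f=\max\{|z|,1\}$ and $H=\sgn(z)(f^{2q-1}-1)$. We differentiate the equation in $y_j$ and test with $H\eta^2$. In the terms containing $\partial_i\eta$ or $\Psi$ we move $\partial_j$ back to the test function. With $A_i=(p_i-1)|\partial_iG|^{p_i-2}$, this gives
\begin{align*}
(2q-1)\int\eta^2f^{2q-2}|\nabla f|_A^2
&\le\sum_i\int J_i(\partial_iG)\,\partial_j(H\partial_i\eta^2)+\int\Psi\,\partial_j(H\eta^2)\\
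&\le\frac{Cq}{R-r}\int\eta f^{2q-2}|\partial_jf|+\frac C{(R-r)^2}\int_{\Omega_R}f^{2q}.
\end{align*}
To justify the first line, use difference quotients of $G$, which converge to $z$ in $H^1$, and apply Fatou's lemma on the left.

Since $A_j\ge cf^{-2}$, Young's inequality absorbs the term with $|\partial_jf|$. Since $A_i\ge c|y_i|^{2-p_i}$, Lemma \ref{lem.moser} applies. Moreover $\int_{\Omega_2}f\le C$, because $G$ is bounded on $\Omega_2$ and monotone in $|y_j|$. So $|\partial_j\cT_kF|\le C$ on $\Omega_1$ for all $k\ge1$. Together with the Lipschitz bound for $F$, this means that $|\partial_jF|\le CF^{1+\beta_j}=CF^{2/p_j}$. That inequality is invariant under $\cT_k$.

\smallskip
(ii) The functions $\cT_kF\asymp(1/k+\rho)^{-1}$ increase to a $\cT_k$-invariant limit $F_\infty\asymp1/\rho$. By (i) they are locally uniformly Lipschitz in $\R^N\setminus\{0\}$, so they converge locally uniformly there. Test their equation with $\zeta\,(F_\infty-\cT_kF)$, where $0\le\zeta\in C_c^\infty(\R^N\setminus\{0\})$. The strict monotonicity of the $J_i$ shows that the gradients converge locally in measure. Hence $\cN(F_\infty)=0$.

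Put $V_t(y)=t^{-\alpha}F_\infty(t^{-a}y)$; here the subscript is the time, not a derivative. This function solves \eqref{APL} for $y\ne0$. Formulas \eqref{phipsi} and \eqref{psib} hold for it with $\phi=0$. Therefore
\begin{equation}\label{V}
V_t\le t\,\partial_tV_t\le CV_t,\qquad \cN(V_t)=(1-t)\,\partial_tV_t .
\end{equation}
Let $W$ be another function as in (ii). Then $W\asymp1/\rho$, so by \eqref{V} there is a largest $t$ with $V_t\le W$. If $t<1$, Lemma \ref{lem.level}(b) with $G=V_t$ gives $W>V_t$ on the compact set $\{V_t=1\}$. By $\cT_k$-invariance this contradicts the maximality of $t$. So $W\ge F_\infty$. In the same way, the smallest $t$ with $V_t\ge W$ cannot exceed $1$.

\smallskip
(iii) We may take $M=1$. Let $\ve(r)$ be the least $\ve\ge0$ such that $F\ge V_{1-\ve}$ on $\{\rho\ge r\}$. Since $\cT_kF\to F_\infty$ uniformly on $\{\rho=1\}$, we have $\ve(r)\le1/2$ for large $r$. Fix $L$ so large that $\Omega=\{1/L<\rho<L\}$ contains $\{1/8\le G\le8\}$ whenever $G=V_t$ with $1/2\le t\le1$, or $G=\cT_kF$ with $k$ large.

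Let $r$ be large, $t=1-\ve(r)$ and $k\ge Lr$. Then $\cT_kF\ge V_t$ in $\Omega$. By \eqref{V} and Lemma \ref{lem.level}(b),
\[
\cT_kF\ge V_t+c\,\ve(r)\ge V_{t+c'\ve(r)}\quad\text{on }\{V_t=1\}.
\]
Every $y$ with $\rho(y)\ge L^2r$ can be written as $k^\beta y'$ with $V_t(y')=1$ and $k\ge Lr$. Hence $\ve(L^2r)\le(1-c')\ve(r)$. It follows that $\ve(r)\le Cr^{-\kappa}$, and \eqref{V} gives (iii).

\smallskip
(iv) For large $k$, apply Lemma \ref{lem.level}(a) in $\Omega$ with $G=G_2=\cT_kF$ and $G_1=\cT_{k'}F$. Divide by $\log(k'/k)$ and let $k'\downarrow k$. We get
\[
\phi/F\le C\int_\Omega\cT_k\phi\quad\text{a.e.\ on }\{1/(2k)<F<2/k\}.
\]
The functions $\cT_k\phi=(1+\sum\beta_iy_i\partial_i)\cT_kF$ are nonnegative. As $k\to\infty$ they tend to $(1+\sum\beta_iy_i\partial_i)F_\infty=0$ as distributions in $\R^N\setminus\{0\}$. Thus $\phi/F\to0$ uniformly at infinity, and (iv) follows from \eqref{psib}.\qed

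\section{Convergence in relative error}\label{sec.ghp}

\begin{theorem}\label{thm.ghp}
Assume {\rm(H1)} and {\rm(H2)}, and let $0\le u_0\in L^1$ have mass $M>0$. The following are equivalent.

{\rm(a)} $\displaystyle K:=\sup_{r>0}\ r^\mu\int_{\{\rho>r\}}u_0<\infty$.

{\rm(b)} There are $t_0,C>0$ such that $C^{-1}B_M\le u\le CB_M$ for $t\ge t_0$.

{\rm(c)} $\|u(t)/B_M(t)-1\|_\infty\to0$ as $t\to\infty$.
\end{theorem}
\begin{proof}
Let $M=1$. Condition (a) says that $\int_{\R^N\setminus Q}\cT_ku_0\le K$ for all $k>0$. Clearly (c) implies (b).

\smallskip
(b)$\Rightarrow$(a). We have $\cT_ku(t_0)\le C/\rho$ for all $k$. Let $\tilde u\le\cT_ku$ be the solution with datum $(\cT_ku_0)\one_{\{\pm x_i>1\}}$. By \eqref{1d}, $\tilde u(t_0)\le C$ on $\frac12Q$. Since $1/\rho$ is integrable outside $\frac12Q$, the conserved mass of $\tilde u$ is bounded independently of $k$. Summing over the $2N$ half-spaces gives (a).

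\smallskip
(a)$\Rightarrow$(c). \emph{Step 1: $u(1)\le C/\rho$.} Fix $k>0$, put $U=\cT_ku$, and let
\[
\mathcal C_r=\{5-r<|x|_\infty<5+r\}\times(1-r/3,1],\qquad 1\le r\le2 .
\]
In $L^1$, $U(t)$ stays within $K$ of the solution with datum $U(0)\one_Q$. By \eqref{1d}, $\iint_{\mathcal C_2}U\le C+K$. We pass to a pointwise bound by De Giorgi's method; see \cite{CHS} for estimates of this kind.

Let $1\le r<R\le2$ and $h\ge1$. Put $h_n=h(2-2^{-n})$, $r_n=r+2^{-n}(R-r)$ and
\[
Y_n=\iint_{\mathcal C_{r_n}}(U-h_n)_+^2,\qquad E_n=\mathcal C_{r_n}\cap\{U>h_{n+1}\},
\]
so that $|E_n|\le4^{n+1}h^{-2}Y_n$. Let $\zeta_n$ be a parabolic cutoff between $\mathcal C_{r_{n+1}}$ and $\mathcal C_{r_n}$, and test with $f_n=\zeta_n^2(U-h_{n+1})_+$. Since $p_i<2$, we get
\[
\sup_t\int f_n^2+\sum_i\iint|\partial_if_n|^{p_i}\le\frac{C4^n}{(R-r)^2}(Y_n+|E_n|)\le\frac{C16^n}{(R-r)^2}\,Y_n .
\]
Let $q=\bar p(N+2)/N>2$. Troisi's inequality \cite{T}, $\|f\|_{N\bar p/(N-\bar p)}\le C\prod\|\partial_if\|_{p_i}^{1/N}$, implies $\int f^q\le C(\int f^2)^{\bar p/N}\sum\int|\partial_if|^{p_i}$. Hence
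\[
Y_{n+1}\le\Big(\iint f_n^q\Big)^{2/q}|E_n|^{1-2/q}\le C^{n+1}(R-r)^{-C}h^{-2(q-2)/q}\,Y_n^{1+2\bar p/(Nq)} .
\]
So $Y_n\to0$ if $h\ge C(R-r)^{-C}Y_0^{\nu}$, where $\nu=\bar p/(N(q-2))$. Condition (H2) says exactly that $\nu<1$. Therefore
\[
\sup_{\mathcal C_r}U\le2+\frac{C}{(R-r)^{C}}\Big((C+K)\sup_{\mathcal C_R}U\Big)^\nu\le\frac12\sup_{\mathcal C_R}U+\frac{C(K)}{(R-r)^{C'}} .
\]
These suprema are finite by \eqref{smooth}. Absorbing as in Lemma \ref{lem.moser}, we get $\cT_ku(x,1)\le C(K)$ for $|x|_\infty=5$ and all $k>0$. This proves Step 1.

\emph{Step 2.} By Step 1 and \eqref{smooth}, $v(0)\le CF$, and \eqref{stab} propagates this bound. The continuous function $u(1)$ is positive on some cube. So Lemma \ref{lem.lower}, after a translation, gives $u(3)\ge c/(1+\rho)$. By \eqref{stab}, for some $\delta>0$,
\[
Z_{-\delta}(\tau)\le v(\tau+\log3)\le Z_\delta(\tau)\quad\text{for }\tau\ge0 .
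\]
By \eqref{Z}, $Z_{\pm\delta}(\tau)/\cT_{e^{\pm(1+\alpha)\delta}}F\to1$ uniformly as $\tau\to\infty$. Theorem \ref{thm.tail}(iii) then gives
\[
\limsup_{\tau\to\infty}\ \sup_{\{\rho\ge r\}}|v(\tau)/F-1|\le Cr^{-\kappa}\quad\text{for }r\ge1 .
\]
On $\{\rho\le r\}$ we have $v(\tau)/F\to1$ uniformly, by Theorem \ref{thm.uniq}. Let $r\to\infty$.
\end{proof}

\section{The linearized flow and the optimal rate}\label{sec.rate}

Let $X$ be the space of functions with $\|g\|_X=\|g/F\|_\infty<\infty$, and let $X_0=\{g\in X:\int g=0\}$. We complexify these spaces in spectral arguments. The linearization of $-\cN$ at $F$ is given by the form
\[
\mathfrak a(w,\zeta)=\int(A^0\nabla w+bw)\cdot\nabla\zeta,\qquad w,\zeta\in\cV .
\]
Theorem \ref{thm.tail}(i) gives $y_i^2\le CA_i^0$. So $\mathfrak a$ is continuous on $\cV$, and for real $w$ we have $\mathfrak a(w,w)=\int|\nabla w|_{A^0}^2-\frac\alpha2\int w^2$. We call $\lambda\in\mathbb C$ an \emph{eigenvalue} if there is $0\ne w\in\cV\cap X_0$ with $\mathfrak a(w,\zeta)=\lambda\int w\zeta$ for all $\zeta\in\cV$. The \emph{spectral gap} is
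\[
\lambda_*=\inf\{\re\lambda:\lambda\text{ is an eigenvalue}\}.
\]
It depends only on $N$ and the $p_i$.

\begin{theorem}\label{thm.rate}
Assume {\rm(H1)} and {\rm(H2)}. Then $0<\lambda_*\le\min\{1,a_1,\dots,a_N\}$. If $u_0$ has mass $M>0$ and satisfies condition {\rm(a)} of Theorem \ref{thm.ghp}, then
\begin{equation}\label{rate}
\|u(t)/B_M(t)-1\|_\infty=O(t^{-\gamma})\quad\text{as }t\to\infty
\end{equation}
for every $\gamma<\lambda_*$. For every $\gamma>\lambda_*$ there is such a datum for which \eqref{rate} fails.
\end{theorem}

By scaling we take $M=1$. Put $D_\tau g=\cR_\tau(F+g)-F$. By \eqref{stab},
\begin{equation}\label{stabX}
\|D_\tau g\|_X\le C\|g\|_X\quad\text{for }\tau\ge0,\ \|g\|_X\le1/2 .
\end{equation}

\subsection{Control of the tail}

\begin{lemma}\label{lem.LY}
There is $C_1$ with the following property. If $T\ge2$ and $\|g\|_X$ is small enough, depending on $T$, then
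\begin{equation}\label{LY}
\|D_Tg\|_X\le C_1\big(e^{-T}\|g\|_X+\|g\|_1\big).
\end{equation}
\end{lemma}
\begin{proof}
The function $w=D_\tau g$ solves \eqref{lin} with $A_i\ge c$ for $\tau\ge1$. Nash's $L^1$--$L^\infty$ estimate (see \cite{FS}) is proved by testing with powers of $w$, and uses only this lower bound. Applied in the original variables, it gives
\begin{equation}\label{nash}
\|w(\tau)\|_\infty\le C\|w(\tau-1)\|_1\le C\|g\|_1\quad\text{for }\tau\ge2 .
\end{equation}
By Theorem \ref{thm.tail}(iv) there is a box $Q^*$ outside which $\partial_tB(y,t)\asymp F(y)$ for $|t-1|\le1/2$. Put $\sigma=K_1(\|g\|_X+e^T\|g\|_1)$, and take $g$ so small that $\sigma\le1/2$. If the constant $K_1$ is large, independently of $T$, then
\[
B(y,1-\sigma e^{-\tau})\le F(y)+w(y,\tau)\le B(y,1+\sigma e^{-\tau})
\]
holds on the parabolic boundary of $(\R^N\setminus Q^*)\times(2,T)$. This follows from \eqref{stabX} at $\tau=2$ and from \eqref{nash} on $\partial Q^*$. All three functions solve \eqref{FP}, so the inequalities hold at $\tau=T$. Thus $|w(T)|\le C\sigma e^{-T}F$ outside $Q^*$. In $Q^*$ we use \eqref{nash}.
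\end{proof}

\subsection{Linearization}

Let $\mathcal H$ be the closure of $\cV$ in $L^2$; we do not need to know whether $\mathcal H=L^2$. By Lions' theorem \cite[Theorem 10.9]{Br2}, for each $g\in L^2$ there is a unique $w\in L^2_{\rm loc}([0,\infty);\cV)\cap C([0,\infty);\mathcal H)$ such that
\begin{equation}\label{lions}
\int w(\tau)\zeta=\int g\zeta-\int_0^\tau\mathfrak a(w(s),\zeta)\,ds\quad\text{for all }\zeta\in\cV .
\end{equation}
We write $w(\tau)=P_\tau g$ for $\tau>0$, and $P_0=I$. Then $P_\tau$ is a semigroup.

\begin{lemma}\label{lem.lin}
Let $g_n$ be bounded in $X$, with $g_n\rightharpoonup g$ in $L^2$, and let $\ve_n\to0$. Then $w_n(\tau):=\ve_n^{-1}D_\tau(\ve_ng_n)\to P_\tau g$ in $L^1$ for every $\tau>0$.
\end{lemma}
\begin{proof}
We may pass to subsequences freely. By \eqref{stabX}, $|w_n|\le CF$. Also $w_n$ solves \eqref{lin} with coefficients $A^n_i\le CA_i^0$, which are uniformly bounded below for $\tau\ge\tau_0>0$. For $0\le s<\tau$,
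\begin{equation}\label{energy}
e^{-\alpha\tau}\|w_n(\tau)\|_2^2+2\int_s^\tau e^{-\alpha\sigma}\!\int|\nabla w_n|_{A^n}^2\,dy\,d\sigma=e^{-\alpha s}\|w_n(s)\|_2^2 .
\end{equation}
So, on bounded time intervals, $w_n\rightharpoonup w$ and $(A^n)^{1/2}\nabla w_n\rightharpoonup\xi$ in $L^2$. Moreover $\ve_n\nabla w_n\to0$ a.e., and hence $A_i^n\to A_i^0$ a.e.\ in $(0,\infty]$. Bounded convergence of $(A^n)^{-1/2}$ for $\tau\ge\tau_0$ gives $\nabla w=(A^0)^{-1/2}\xi$. Thus $|\nabla w|_{A^0}\le|\xi|$, and $w\in L^2_{\rm loc}([0,\infty);\cV)$.

For $\zeta\in\cV\subset\cW$, dominated convergence gives $(A^n)^{1/2}\nabla\zeta\to(A^0)^{1/2}\nabla\zeta$ in $L^2$. We can therefore pass to the limit in the equation for $w_n$. We find that $w(\tau)=P_\tau g$, and that
\begin{equation}\label{weak}
\int w_n(\tau)\zeta\to\int w(\tau)\zeta\quad\text{for all }\tau>0,\ \zeta\in\mathcal H .
\end{equation}

Fix $\tau>0$. By Fatou's lemma there is $s\in(0,\tau)$ such that $A^n(s)\to A^0$ a.e.\ and $\int|\nabla w_n(s)|^2_{A^n}$ is bounded along a subsequence. By Rellich's theorem and the bound $|w_n|\le CF$, a further subsequence of $w_n(s)$ converges strongly in $L^2$. The limit lies in $\cV$, by the argument above, so it equals $w(s)$ by \eqref{weak}.

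The function $w$ satisfies \eqref{energy} with $A^0$ in place of $A^n$. Lower semicontinuity of the dissipation therefore gives $\limsup\|w_n(\tau)\|_2\le\|w(\tau)\|_2$. With \eqref{weak} for $\zeta=w(\tau)$, this yields convergence in $L^2$. Convergence in $L^1$ follows, since $|w_n|\le CF$.
\end{proof}

Taking $g_n=g$, we see that $P_\tau$ is uniformly bounded on $X$, preserves $X_0$, contracts the $L^1$ norm and satisfies \eqref{LY}. Taking $\ve_n\to0$ fast enough for a given sequence $g_n$, we see that $P_\tau g_n\to P_\tau g$ in $L^1$. Consequently, for each $\tau>0$,
\begin{equation}\label{diff}
P_\tau:X\to L^1\text{ is compact},\qquad \|D_\tau g-P_\tau g\|_1=o(\|g\|_X)\ \text{ as }\|g\|_X\to0 .
\end{equation}

\subsection{Proof of Theorem \ref{thm.rate}}

(i) \emph{The spectrum.} We use Hennion's argument \cite{H}. By \eqref{diff} and \eqref{LY}, the image of the unit ball of $X_0$ under $P_1^{n+1}=P_nP_1$ is covered by finitely many sets of diameter at most $Ce^{-n}$. By Nussbaum's formula \cite{Nu}, the essential spectral radius of $P_1$ on $X_0$ is at most $e^{-1}$. That is, its spectrum in $\{|z|>e^{-1}\}$ consists of isolated eigenvalues of finite algebraic multiplicity.

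Each corresponding eigenspace is invariant under $P_\tau$, so it contains some $g\ne0$ with $P_\tau g=e^{-\lambda\tau}g$ for all $\tau$. By \eqref{lions}, this identity holds exactly when $g$ is an eigenfunction of $\mathfrak a$ with eigenvalue $\lambda$.

Now apply Lemma \ref{lem.lin} to the orbits $B(y,1+\ve e^{-\tau})$ and $F(y+\ve e^{-a_j\tau}e_j)$. This is allowed by \eqref{psib} and Theorem \ref{thm.tail}(i). It shows that $\psi$ and $\partial_jF$ are eigenfunctions, with eigenvalues $1$ and $a_j$. Hence $\lambda_*\le\min\{1,a_1,\dots,a_N\}$, the infimum $\lambda_*$ is attained, and the spectral radius of $P_1$ on $X_0$ is $e^{-\lambda_*}$.

The $L^1$ contraction gives $\lambda_*\ge0$. Suppose that $\re\lambda=0$ for an eigenfunction $g$, normalized so that $\re g\ne0$. Then $w=\re(e^{-\lambda\tau}g)$ is periodic or stationary. So its nonincreasing $L^1$ norm is a positive constant. Since $\int w=0$, this contradicts Lemma \ref{lem.sign}. Thus $\lambda_*>0$.

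\smallskip
(ii) \emph{The rate.} In the rest of the proof $\|\cdot\|$ is the norm of $X$, and $g\in X_0$. Given $0<\gamma'<1$, fix $T_0\ge2$ with $C_1e^{-T_0}\le e^{-\gamma'T_0}$. Let $T=nT_0$. We iterate \eqref{LY} with step $T_0$ and use \eqref{diff}. For fixed $n$ and $\|g\|\to0$, this gives
\begin{equation}\label{duh}
\|D_Tg\|\le e^{-\gamma'T}\|g\|+C\sum_{m=0}^{n-1}e^{-\gamma'(T-mT_0)}\|P_{mT_0}g\|+o(\|g\|),
\end{equation}
where $C$ does not depend on $n$.

If $\gamma<\gamma'<\lambda_*$, then $\|P_\tau g\|\le Ce^{-\gamma'\tau}\|g\|$. Choosing $n$ large and then $g$ small, we get $\|D_Tg\|\le e^{-\gamma T}\|g\|$. By Theorem \ref{thm.ghp}, this applies to $g=v(\tau)-F$ for all large $\tau$. Iteration and \eqref{stabX} give \eqref{rate}.

\smallskip
(iii) \emph{Optimality.} If $\lambda_*=1$, take $u(t)=B(t+1)$. Its relative error at $x=0$ is asymptotic to $\alpha/t$.

Let $\lambda_*<1$ and $\gamma>\lambda_*$. Choose $\lambda_*<\gamma''<\gamma'<\min\{\gamma,1\}$ so that no eigenvalue has real part in $(\lambda_*,\gamma']$. Let $\Pi$ be the finite-rank spectral projection of $P_1$ associated with the circle $|z|=e^{-\lambda_*}$. For $s\ge0$,
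\begin{equation}\label{dich}
\|P_s(I-\Pi)g\|\le Ce^{-\gamma's}\|g\|,\qquad\|\Pi g\|\le Ce^{\gamma''s}\|P_s\Pi g\| .
\end{equation}
Inserting this in \eqref{duh}, we obtain, with $C_2\ge1$ independent of $n$,
\[
\|D_Tg\|\le\big(Cne^{-\gamma'T}+o(1)\big)\|g\|+C_2\|P_T\Pi g\| .
\]
Next, \eqref{dich} and \eqref{LY} give $\|\Pi h\|\le Ce^{\gamma''s}(e^{-s}\|h\|+\|h\|_1)$ for all $h\in X_0$ and $s\ge2$. Apply this to $h=D_Tg-P_Tg$. By \eqref{stabX} and \eqref{diff}, and since $s$ is arbitrary,
\[
\|\Pi D_Tg-P_T\Pi g\|=o(\|g\|).
\]

Consider the cone $\|g\|\le4C_2\|\Pi g\|$. In it we have $\|g\|\le Ce^{\gamma''T}\|P_T\Pi g\|$. So for $n$ large, and then $g$ small in the cone,
\[
\|D_Tg\|\le2C_2\|P_T\Pi g\|,\qquad\|\Pi D_Tg\|\ge\tfrac12\|P_T\Pi g\|\ge e^{-\gamma'T}\|\Pi g\| .
\]
In particular $D_Tg$ lies in the cone. Take a small real $g\ne0$ in the range of $\Pi$. Its orbit stays small by \eqref{stabX}, so $\|D_{jT}g\|\ge ce^{-\gamma'jT}$ for all $j$. The solution with $u_0=F+g$ satisfies
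\[
\|u(t)/B(t+1)-1\|_\infty=\|D_{\log(1+t)}g\|.
\]
Since $B(t+1)/B(t)=1+O(1/t)$ uniformly and $\gamma'<\min\{\gamma,1\}$, \eqref{rate} fails for this solution.\qed

\section{The orthotropic case}\label{sec.ortho}

\begin{theorem}\label{thm.ortho}
Let $p_i=p\in(2N/(N+1),2)$ for all $i$, so that all the $a_i$ equal $a=1/(N(p-2)+p)$. Then $\lambda_*=\min\{1,a\}$.
\end{theorem}
\begin{proof}
We reduce the eigenvalue problem to one of the type studied in \cite{DM}. Let $q=p/(p-1)$. By \cite[Section 2]{FVV} and uniqueness,
\[
F=\Theta^{-\frac{p-1}{2-p}},\qquad \Theta=C_0+c_0\sum_i|y_i|^q,\qquad c_0=\frac{2-p}p\,a^{q-1}.
\]
Let $w=hF/\Theta$ be an eigenfunction with $\re\lambda<1$. We must show that $\lambda\ge a$. A direct computation gives
\[
A_i^0\partial_iw+ay_iw=(p-1)(a|y_i|)^{2-q}F\,\partial_ih .
\]
Put $z_i=\sgn(y_i)(c_0|y_i|^q/C_0)^{1/2}$, $r=|z|$, $\omega=\prod|z_i|^{2/q-1}$ and $\Delta_\omega=\omega^{-1}\dv(\omega\nabla)$. Then $|h|\le C(1+r^2)$, $h$ has locally finite $\omega$-energy, and in the weak sense
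\begin{equation}\label{h}
m(1+r^2)\Delta_\omega h=\frac{pa}2\,r\partial_rh-\lambda h,\qquad m=\frac{(2-p)qa}4 .
\end{equation}
The radial part of $\Delta_\omega$ is that of the Laplacian in dimension $d=2N/q$. We have $d>1$ and $pa-2md=1$.

Consider the products
\[
\prod_{i\in I}\sgn(z_i)|z_i|^{2/p}\ \prod_{i=1}^Nz_i^{2n_i},\qquad I\subset\{1,\dots,N\},\quad n_i=0,1,2,\dots
\]
Their span is dense in $L^2(\mathbb S^{N-1},\omega)$. The operator $\Delta_\omega$ maps each of them, in the weak sense, to a combination of such products of degree two less. As for ordinary spherical harmonics, the angular part of $-\Delta_\omega$ therefore has an orthonormal basis of eigenfunctions, with eigenvalues $\ell(\ell+d-2)$. Here $\ell$ is the degree of one of the products, so $\ell=0$ or $\ell\ge2/p$.

Let $H(r)\not\equiv0$ be a coefficient of $h$ in this basis. It solves \eqref{h} with $\Delta_\omega$ replaced by
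\[
\Delta_\ell=\partial_r^2+\frac{d-1}r\,\partial_r-\frac{\ell(\ell+d-2)}{r^2}.
\]
The indicial exponents at $r=0$ are $\ell$ and $2-d-\ell$. For $\ell>0$ the second solution is excluded because $h$ is locally bounded. For $\ell=0$ it is excluded because the weak formulation gives $r^{d-1}H'\to0$. So near $0$, $H$ is $r^\ell$ times a power series in $r^2$ with nonzero constant term.

Put $g=\Delta_\ell H$. Infinity is a regular singular point of the equation, so $H=O(r^2)$ implies $rH'=O(r^2)$. By \eqref{h}, $g$ is bounded. Applying $\Delta_\ell$ to the equation for $H$, and using $pa-2md=1$, we find
\[
m(1+r^2)\Delta_\ell g+\Big(4m-\frac{pa}2\Big)rg'=(1-\lambda)g .
\]
Let $\mathcal G$ be the operator on the left with $\ell=0$. Then $\mathcal G|g|\ge(1-\re\lambda)|g|$ where $g\ne0$, while $\mathcal G(1+r^2)^\delta\le C\delta(1+r^2)^\delta$ for $0<\delta<1$. For small $\delta$, it follows that $|g|-\ve(1+r^2)^\delta$ has no positive maximum on $[0,\infty)$. This includes $r=0$: if $g(0)\ne0$, then $\ell=0$ and $|g|$ is smooth and even there.

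Hence $g=0$. Equation \eqref{h} reduces to $\frac{pa}2rH'=\lambda H$, so $\lambda=pa\ell/2$. Since $\lambda_*>0$, we have $\ell\ge2/p$, and so $\lambda\ge a$.
\end{proof}

\section{Comments and open problems}

\begin{itemize}
\item Under the tail condition, \eqref{rate} also gives the rate $t^{-\gamma}$ for $\|u(t)-B_M(t)\|_1$ and for $t^\alpha\|u(t)-B_M(t)\|_\infty$.

\item We expect that $\lambda_*=\min\{1,a_1,\dots,a_N\}$ throughout the fast range, but we have proved this only for equal exponents. We have not decided whether \eqref{rate} holds at the endpoint $\gamma=\lambda_*$.

\item In the orthotropic case the explicit profile gives $1-F/F_\infty\asymp\rho^{-(2-p)/(p-1)}$ at infinity. So the error in Theorem \ref{thm.tail}(iii) is in general no smaller than a power. We do not know the best $\kappa$ for unequal exponents.

\item When some $p_i\ge2$, the bounds \eqref{two} hold for every fundamental solution, but we do not address uniqueness.
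\end{itemize}

\noindent{\bf 2020 Mathematics Subject Classification.} 35K92, 35K67, 35A08, 35B40, 35C06.

\smallskip
\noindent{\bf Keywords:} anisotropic $p$-Laplacian, fundamental solution, two-sided bounds, very singular solution, relative error, spectral gap.

\end{document}
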